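# On the effective cone of the Hilbert scheme of points in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective $n$-fold and $L$ a big line bundle. Let $\tau$ be the supremum of $m/d$ over the divisors on $X^N$ that have class $dL$ on each factor and multiplicity at least $m$ along each diagonal. This number locates the boundary of the effective cone of the curvilinear Hilbert scheme of $N$ points. We prove: (i) for $(\mathbb P^n,\mathcal O(1))$, $\tau$ is asymptotic to $1-\sqrt{1-N^{-1/n}}$ as $n\to\infty$, uniformly in $N$; (ii) for any $(X,L)$ and $N\gg0$, $\tau$ equals $\frac12(\operatorname{vol}(L)/N)^{1/n}$ up to a factor $1+O(\log n/n)$. The divisors come from a recursive count of jets. The matching obstruction compares the Hessian of a divisor with the least eigenvalue of a random geometric graph.

**Contents**

Introduction

1. Preliminaries
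   - 1.1 Jets along the diagonal
   - 1.2 Pairs of points
   - 1.3 The Hessian of a divisor
   - 1.4 Two estimates from probability
2. Existence of divisors
   - 2.1 Adding one point
   - 2.2 Lower bounds
3. Approximate semipositivity
   - 3.1 The neighbour kernel
   - 3.2 The neighbour matrix
4. Conclusion

## Introduction

The aim of this paper is to find the asymptotic shape of the cone of effective divisors on the Hilbert scheme of points of a variety of large dimension. We first fix the definitions.

Let $X$ be a smooth complex projective variety of dimension $n\ge2$, let $L$ be a big line bundle, and let $N\ge2$. Define $\tau(L,N)$ to be the supremum of the ratios $m/d$ for which there is a nonzero section
$$P\in H^0(X,dL)^{\otimes N}$$
vanishing to order at least $m$ along every diagonal $\Delta_{ij}=\{x_i=x_j\}$ of $X^N$. This number is homogeneous of degree one in $L$, so it is also defined for $\mathbb Q$-divisors. It is unchanged by birational pullback and does not decrease when an effective divisor is added to $L$. For $(\mathbb P^n,\mathcal O(1))$ we write $\tau(n,N)$.

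Let $X^{[N]}_*$ be the open subset of the Hilbert scheme consisting of subschemes supported at $N-1$ or more points. It is obtained from an open subset of $X^N$ by blowing up the diagonals and dividing by the symmetric group. Let $L^{(N)}$ be the class induced by $L$, and let $2\delta$ be the divisor of nonreduced subschemes. Taking the product of all permutations of $P$ shows that
$$\tau(L,N)=\sup\{t\in\mathbb Q:\ L^{(N)}-t\delta\ \text{ is $\mathbb Q$-effective on }X^{[N]}_*\}.$$
In particular, for $X=\mathbb P^n$ the closed effective cone is spanned by $\delta$ and $\mathcal O(1)^{(N)}-\tau(n,N)\delta$.

The complement of $X^{[N]}_*$ has codimension at least two in the curvilinear Hilbert scheme and, if $n=2$, in the whole Hilbert scheme. For $n\ge3$ the closure of $X^{[N]}_*$ can have further boundary divisors. We impose no condition along these.

Put $F(s)=1-\sqrt{1-s}$ for $0\le s\le1$. Throughout, $C$ denotes a positive absolute constant, which may change from line to line.

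**Theorem 1.** *Let $n,N\ge2$.*

*(i) We have $\tau(n,N)\ge F\big((4N)^{-1/n}\big)$.*

*(ii) If $N>n^4$ and $s=(n^4/N)^{1/n}$, then*
$$\tau(n,N)\le\Big(1+\frac{C}{n\sqrt{1-s}}\Big)F(s).$$

**Theorem 2.** *For every $X$ and every big $L$,*
$$\frac14\ \le\ \liminf_{N\to\infty}\frac{N\,(2\tau(L,N))^n}{\operatorname{vol}(L)}\ \le\ \limsup_{N\to\infty}\frac{N\,(2\tau(L,N))^n}{\operatorname{vol}(L)}\ \le\ Cn^4 .$$

The two sides of each theorem give the same value of $\tau$ in the limit of large dimension.

**Corollary 3.** *As $n\to\infty$, uniformly in $N\ge2$,*
$$\tau(n,N)=\Big(1+O\Big(\sqrt{\tfrac{\log n}{n}}\Big)\Big)\Big(1-\sqrt{1-N^{-1/n}}\Big).$$

*Proof.* Since $F(s)=s/(1+\sqrt{1-s})$, we have
$$F(s)\le F(as)\le a(1+\sqrt{a-1})F(s)\qquad(1\le a\le1/s).$$
Use this with $a\le(4n^5)^{1/n}=1+O(\log n/n)$. The lower bound follows from Theorem 1(i). For $N\le n^5$, the upper bound follows from $\tau\le1=F(1)$, which says that the multiplicity of a hypersurface is at most its degree. For $N>n^5$ it follows from Theorem 1(ii), because then $1-s\ge1-n^{-1/n}\ge1/(Cn)$. ∎

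The classical divisor vanishing on the diagonals is $\det(s_i(x_j))=0$, where $s_1,\dots,s_N$ are independent sections of $kL$ and $k$ is minimal. It gives the ratio $1/k$, which is asymptotic to $(\operatorname{vol}(L)/n!N)^{1/n}$.

**Corollary 4.** *For $N$ sufficiently large in terms of $(X,L)$,*
$$\tau(L,N)=\frac12\Big(\frac{\operatorname{vol}(L)}N\Big)^{1/n}\Big(1+O\Big(\frac{\log n}n\Big)\Big),$$
*with an absolute implied constant. As $N\to\infty$, the quotient of $\tau(L,N)$ by the determinantal ratio has lower limit at least $\frac12(n!/4)^{1/n}$. This number exceeds $1$ for $n\ge6$ and is asymptotic to $n/2e$.*

*Proof.* Take $n$-th roots in Theorem 2. ∎

For the plane, the effective cone was studied by Arcara, Bertram, Coskun and Huizenga [ABCH] and computed for every $N$ by Huizenga [Hu]. There the determinant is extremal whenever $N=\binom{k+2}2$, and the other values of $N$ are handled by determinants of sections of vector bundles. The same question arises for quantum Hall states on $\mathbb P^n$, where the powers of the determinant are the Laughlin states of Karabali and Nair [KN].

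For $n\ge3$ and large $N$, the best estimates known to us were the elementary ones
$$(1-o(1))\,(n!N)^{-1/n}\le\tau(n,N)\le(1+o(1))\,N^{-1/n}.$$
The first comes from the determinant. The second comes from fixing all points but one and specializing most of them to a complete intersection. They differ by a factor of about $n/e$, and by Theorem 1 neither is sharp in high dimension.

Our result is asymptotic. We do not compute $\tau(n,N)$ exactly for a fixed $n\ge3$, and the factor $n^4$ is unlikely to be optimal. It may be compared with the recent work of Bakker and Grushevsky [BG], who find the order of the slope of $\overline{\mathcal M}_g$ in large genus.

The lower bounds impose the conditions along the diagonals one point at a time. This is an instance of the quantum Lovász local lemma of Ambainis, Kempe and Sattath [AKS], in the sharper form of [SMLM]. The recursion that appears is that of the matching polynomial [HL].

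For the upper bounds, choose the $N$ points at random and join two of them when they are close, at a scale where each point has about $n^4$ neighbours. The complex Hessian of $\log|P|^2$ gives a semipositive $N\times N$ matrix. If $m/d$ is too large, Lelong's inequality forces the entries of this matrix at neighbouring pairs to be substantially negative on average. That is impossible, because the adjacency matrix of the graph is nearly semipositive. This last step is the mechanism of Hoffman's bound for the chromatic number [Ho].

Sect. 1 collects the local computations and two probabilistic inequalities. Sect. 2 constructs the divisors. Sect. 3 estimates the least eigenvalue of the graph, and Sect. 4 deduces the upper bounds.

## 1. Preliminaries

### 1.1 Jets along the diagonal

Let $V=H^0(X,dL)$, and let $W\subset V\otimes V$ be the subspace of sections vanishing to order at least $m$ along the diagonal. Put
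$$e(d,m)=\frac{\operatorname{codim}W}{(\dim V)^2}.$$

**Lemma 1.1.** *Let $t\in(0,1)$ be rational, and let $d\to\infty$ with $m=td$ an integer.*

*(i) For $(\mathbb P^n,\mathcal O(1))$ we have $\limsup e(d,m)\le(t(2-t))^n$.*

*(ii) If $L$ is ample, there is an $a=a(X,L)$ such that $\limsup e(d,m)\le(t(2+at))^n/L^n$.*

*Proof.* (i) By Pieri's rule, $V\otimes V$ is the sum of the irreducible $GL_{n+1}$-modules of type $(2d-j,j)$ for $0\le j\le d$. The $j$-th is generated by $(x_0y_1-x_1y_0)^j(x_0y_0)^{d-j}$, so it lies in $W$ when $j\ge m$. By Pieri's rule again, the sum of the others is isomorphic to $H^0(\mathcal O(2d-m+1))\otimes H^0(\mathcal O(m-1))$. Hence
$$e(d,m)\le\binom{2d-m+1+n}{n}\binom{m-1+n}{n}\Big/\binom{d+n}{n}^2,$$
which gives the claim.

(ii) Choose $a>0$ so that $aL$ and $T_X(aL)$ are globally generated. Then $n$ general sections of $T_X(aL)$ embed $\Omega_X$ in $\mathcal O(aL)^{\oplus n}$. Filtering by order along the diagonal gives
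$$\operatorname{codim}W\le\sum_{j<m}h^0\big(S^j\Omega_X(2dL)\big)\le\binom{m-1+n}{n}\,h^0\big((2d+am)L\big).$$
Now apply asymptotic Riemann–Roch. ∎

### 1.2 Pairs of points

On $\mathbb P^n$ let $\omega=\frac i{2\pi}\partial\bar\partial\log|x|^2$, so that $\mu=\omega^n$ is the invariant probability measure. Write $\langle x,y\rangle=\sum x_a\bar y_a$. The distance $\rho\in[0,\pi/2]$ is defined by
$$\cos\rho(x,y)=\frac{|\langle x,y\rangle|}{|x||y|}.$$
An open ball of radius $r$ has measure $v(r)=\sin^{2n}(\min(r,\pi/2))$. By concavity of the sine,
$$v(r)/r^{2n}\ \text{ is nonincreasing.}\tag{1.1}$$

A pair with $\rho(x,y)<\pi/2$ has a unique midpoint $[c]$. Taking $|c|=1$, we can write
$$x=c+z,\qquad y=c-z,\qquad z\in c^\perp,\qquad t:=|z|^2=\tan^2(\rho/2)<1.$$
For fixed $c$, the pair depends holomorphically on $z$. We have $\sin^2\rho=4t/(1+t)^2$. Unitary invariance and the formula for $v$ therefore give
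$$d\mu(x)\,d\mu(y)=h(t)\,dz\,d\mu(c),\qquad h(t)=\text{const}\cdot\frac{1-t}{(1+t)^{2n+1}},\tag{1.2}$$
where $dz$ is Lebesgue measure on $c^\perp$.

### 1.3 The Hessian of a divisor

Let $U\subset\mathbb P^n$ be open in the classical topology, and let $D$ be an effective divisor on $U^q$. View a local equation $f$ of $D$ as a function of homogeneous coordinates $x_1,\dots,x_q\in\mathbb C^{n+1}$. Define distributions
$$M_{ij}=\langle x_i,x_j\rangle\sum_{a=0}^n\frac{\partial^2\log|f|^2}{\partial x_{ia}\,\partial\bar x_{ja}}.$$
In terms of the holomorphic vector fields $\xi^i_{ab}=x_{ib}\,\partial/\partial x_{ia}$ on $(\mathbb P^n)^q$, this is
$$M_{ij}=\sum_{a,b}\xi^i_{ab}\,\overline{\xi^j_{ab}}\,\log|f|^2 .$$
Thus $M$ is independent of $f$. Since $\log|f|^2$ is plurisubharmonic, $M\,d\mu^q$ is a measure with values in semipositive Hermitian matrices. Pointwise inequalities involving $M$ refer to its density with respect to its trace.

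Derivatives along the fibres of a smooth fibration may be computed on almost every fibre and then integrated over the base. This follows from Fubini's theorem applied to test functions, and we use it freely. For example, if the other variables are fixed, the Poincaré–Lelong formula gives
$$M_{ii}\,d\mu(x_i)=n\,[D]\wedge\omega^{n-1}.\tag{1.3}$$

Where $\rho(x_i,x_j)<\pi/2$, put
$$Q_{ij}=M_{ii}+M_{jj}-\frac{M_{ij}+M_{ji}}{\cos\rho(x_i,x_j)}.$$

**Lemma 1.2.** *We have $Q_{ij}\ge0$. Suppose moreover that $q=2$ and that $D$ has multiplicity at least $m$ along the diagonal. Let $0<\theta<\pi/2$, and let $E$ be an open set whose $\theta/2$-neighbourhood lies in $U$. Let $T$ be the set of pairs at distance less than $\theta$ with midpoint in $E$. Then*
$$\int_TQ_{12}\,d\mu^2\ \ge\ \frac{2(n-1)m}{1-\cos\theta}\,v(\theta)\,\mu(E).$$

*Proof.* Use the representatives $x=c+z$ and $y=c-z$. They satisfy $|x|^2=|y|^2=1+t$ and $\langle x,y\rangle=(1+t)\cos\rho$. Hence
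$$Q_{12}=(1+t)\sum_{a=0}^n(\partial_{x_a}-\partial_{y_a})(\bar\partial_{x_a}-\bar\partial_{y_a})\log|f|^2 .$$
Each summand is nonnegative, which proves the first assertion.

Choose an orthonormal basis containing $c$ and omit the corresponding summand. We get
$$Q_{12}\ge(1+t)\,\Delta\log|f_c|^2,$$
where $f_c(z)=f(c+z,c-z)$ and $\Delta=\sum\partial_{z_a}\bar\partial_{z_a}$ on $c^\perp$.

For almost every $c$, the function $f_c$ is not identically zero, and it vanishes to order at least $m$ at $0$. Lelong's inequality says that, on each ball centred at $0$, the mass of $\Delta\log|f_c|^2$ is at least that of $m\Delta\log|z|^2=m(n-1)/t$. The same comparison therefore holds against every nonnegative nonincreasing radial weight.

By (1.2), the function $(1+t)h(t)$, cut off at $\rho=\theta$, is such a weight. Integrating over $c\in E$ gives
$$\int_TQ_{12}\,d\mu^2\ge m(n-1)\int_T\frac{1+t}{t}\,d\mu^2 .$$
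Finally, $(1+t)/t=2/(1-\cos\rho)$, and $T$ has measure $v(\theta)\mu(E)$. ∎

### 1.4 Two estimates from probability

Suppose that each of $S_1,\dots,S_J$ is a sum of independent random variables with values in $[0,1]$, and that $\mathbb ES_j\le a$. Then for $0<s\le1$,
$$\mathbb E\max_jS_j\le(1+s)a+s^{-1}\log J.\tag{1.4}$$
Indeed $\mathbb Ee^{sS_j}\le e^{(s+s^2)a}$, and Jensen's inequality applies to $\sum e^{sS_j}$.

Next, let $Y_1,\dots,Y_q$ be independent bounded random vectors in a real separable Hilbert space, and put $\ell=\log(q+2)$. Then
$$\mathbb E\Big\|\sum Y_i\otimes Y_i\Big\|\le2\Big\|\sum\mathbb E\,Y_i\otimes Y_i\Big\|+C\ell\ \mathbb E\max_i|Y_i|^2.\tag{1.5}$$
To see this, recall Rudelson's lemma [R]: for fixed vectors $y_i$ and independent random signs $\varepsilon_i$,
$$\mathbb E\Big\|\sum\varepsilon_i\,y_i\otimes y_i\Big\|\le C\sqrt\ell\ \max_i|y_i|\ \Big\|\sum y_i\otimes y_i\Big\|^{1/2}.$$
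If $u$ is the left side of (1.5), symmetrization and Cauchy–Schwarz give
$$u\le\Big\|\sum\mathbb E\,Y_i\otimes Y_i\Big\|+C\big(u\,\ell\ \mathbb E\max|Y_i|^2\big)^{1/2},$$
and (1.5) follows.

## 2. Existence of divisors

Imposing all the diagonals at once would require $\binom N2e(d,m)<1$. We show that a condition linear in $N$ is enough.

### 2.1 Adding one point

**Lemma 2.1.** *If $N\,e(d,m)\le1/4$, then some nonzero element of $V^{\otimes N}$ vanishes to order at least $m$ along every diagonal.*

*Proof.* Let $K_j\subset V^{\otimes j}$ be the subspace satisfying all the diagonal conditions. Put $r_j=\dim K_j/(\dim V)^j$, so that $r_0=r_1=1$.

For $i\le j$, apply the quotient map $V\otimes V\to(V\otimes V)/W$ to the factors $i$ and $j+1$ of $K_j\otimes V$. This does not affect the conditions among the other $j-1$ factors. We therefore obtain an exact sequence
$$0\to K_{j+1}\to K_j\otimes V\to\bigoplus_{i=1}^jK_{j-1}\otimes\big((V\otimes V)/W\big).$$
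Thus, for $j<N$,
$$r_{j+1}\ge r_j-j\,e(d,m)\,r_{j-1}\ge r_j-\tfrac14r_{j-1}.$$
By induction $r_{j+1}\ge r_j/2$, so $r_N>0$. ∎

### 2.2 Lower bounds

**Proposition 2.2.** *Theorem 1(i) and the first inequality of Theorem 2 hold.*

*Proof.* If $0<t<F((4N)^{-1/n})$ is rational, then $N(t(2-t))^n<1/4$. Lemmas 1.1(i) and 2.1 give $\tau(n,N)\ge t$.

For $L$ ample, Lemma 1.1(ii) gives in the same way $\tau(L,N)\ge t$ whenever $t<1$ and $N(t(2+at))^n<L^n/4$. The admissible $t$ tend to $0$ as $N\to\infty$, so
$$\liminf N(2\tau(L,N))^n\ge L^n/4.$$

For $L$ big we use the following approximation theorem ([F] and [BDPP, Theorem 4.1]). Given $\varepsilon>0$, there are a smooth birational model $\pi:X'\to X$, an ample $\mathbb Q$-divisor $A$ and an effective $\mathbb Q$-divisor $E$ such that
$$\pi^*L\sim_{\mathbb Q}A+E,\qquad \operatorname{vol}(L)-\varepsilon\le A^n\le\operatorname{vol}(L),\qquad A^{n-1}\cdot E\le\varepsilon.\tag{2.1}$$
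Since $\tau(L,N)\ge\tau(A,N)$, the result follows from the ample case. ∎

## 3. Approximate semipositivity

Fix $0<\theta<\pi/2$, and put
$$p=v(\theta)=\sin^{2n}\theta,\qquad b=1/\cos\theta.$$
Call two points *neighbours* if their distance is less than $\theta$. Define $k(x,y)=1/\cos\rho(x,y)$ for neighbours, and $k(x,y)=0$ otherwise. Thus $0\le k\le b$.

### 3.1 The neighbour kernel

**Lemma 3.1.** *We can write $k=k_1+k_2$, with real symmetric kernels, so that:*

*(i) $k_1$ is semipositive and $k_1(x,x)\le bn$;*

*(ii) $k_2$ defines an operator of norm at most $bp/n$ on $L^2(\mu)$;*

*(iii) $|k_2|\le2bn$, and $\int k_2(x,y)^2\,d\mu(y)\le b^2p$ for every $x$.*

*Proof.* For $0<r<\pi/2$, let $S_r$ be the operator of averaging over spheres of radius $r$. There are $n+1$ unit vectors $x_0,\dots,x_n$ whose pairwise inner products all equal $\cos r$, since the corresponding Gram matrix is positive definite. The unitary group is transitive on pairs at distance $r$. So for real $\phi\in L^2(\mu)$,
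$$0\le\int_{U(n+1)}\Big(\sum_i\phi(gx_i)\Big)^2dg=(n+1)\|\phi\|^2+n(n+1)\langle S_r\phi,\phi\rangle .$$
Hence $S_r\ge-1/n$. The operator $K$ with kernel $k$ is $\int_0^\theta(\cos r)^{-1}S_r\,dv(r)$, and therefore
$$K\ge-bp/n.$$

The operator $K$ is compact. Let $\kappa_l$ be its finitely many eigenvalues greater than $bp/n$, with orthonormal eigenfunctions $\phi_l$. Choose the representatives for which $\phi_l=\kappa_l^{-1}K\phi_l$ everywhere. Put
$$k_1(x,y)=\sum_l\kappa_l\,\phi_l(x)\phi_l(y),\qquad k_2=k-k_1.$$
Then (ii) holds. By Bessel's inequality,
$$\sum_l\kappa_l^2\,\phi_l(x)^2\le\int k(x,y)^2\,d\mu(y)\le b^2p,$$
which gives (i). It follows that $|k_1|\le bn$, and so $|k_2|\le2bn$. Finally, $k_2(x,\cdot)$ is an orthogonal projection of $k(x,\cdot)$, which completes (iii). ∎

### 3.2 The neighbour matrix

Let $B\subset\mathbb P^n$ be an open ball of radius $R=n^2\theta$. It may be all of $\mathbb P^n$. For a finite sequence $Z=(x_1,\dots,x_q)$ in $B$ we use the following notation.

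- $A(Z)$ is the matrix with entries $k(x_i,x_j)$ off the diagonal and $0$ on it.
- $\alpha(Z)$ is the least $\alpha\ge0$ for which $A(Z)+\alpha I$ is semipositive.
- $\beta(Z)$ is the maximum, over $x\in B$, of the number of terms of $Z$ that are neighbours of $x$.

Put
$$\Lambda(Z)=\beta(Z)+2+\alpha(Z)+2b\sqrt{\beta(Z)+1}.$$
The next lemma shows that $\Lambda(Z)$ still controls the configuration after two arbitrary points are added.

**Lemma 3.2.** *Let $Z'$ be obtained from $Z$ by adding two points of $B$. Let $M$ be a semipositive Hermitian matrix indexed by $Z'$, and define $Q_{ij}$ from $M$ as in 1.3. Then*
$$\sum_{\substack{i<j\\ \text{neighbours}}}Q_{ij}\le\Lambda(Z)\operatorname{tr}M.$$

*Proof.* The left side is
$$\sum_i\deg(i)\,M_{ii}-\operatorname{tr}\big(A(Z')M\big),$$
where $\deg(i)\le\beta(Z)+2$ is the number of other terms of $Z'$ that are neighbours of $x_i$. Adding one point changes $A$ by a symmetric matrix supported on one row and column. That row has at most $\beta(Z)+1$ nonzero entries, each at most $b$, so the matrix has norm at most $b\sqrt{\beta(Z)+1}$. Hence $\alpha(Z')\le\alpha(Z)+2b\sqrt{\beta(Z)+1}$, and the claim follows. ∎

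The proof of the next estimate uses the decoupling argument for random submatrices, as in [RV].

**Proposition 3.3.** *Let $Z$ consist of $q$ independent points, uniformly distributed in $B$. Put $\lambda=qp/\mu(B)$ and $\ell=\log(q+2)$. Then*
$$\mathbb E\,\Lambda(Z)\le\Big(1+\frac{Cb}n\Big)\lambda+Cbn(\ell+n\log n).$$

*Proof.* We may assume $q\ge1$.

First consider $\beta$. By (1.1), a maximal $\theta/n^2$-separated subset of $B$ has at most $(4n^4)^{2n}$ elements. Every ball of radius $\theta$ centred in $B$ lies in a ball of radius $(1+n^{-2})\theta$ centred at one of these elements. Again by (1.1), the larger ball has measure at most $(1+C/n)p$. So (1.4) with $s=1/n$ gives
$$\mathbb E\,\beta\le(1+C/n)\lambda+Cn^2\log n.\tag{3.1}$$

Next consider $\alpha$. Let $A_2$ be the matrix with entries $k_2(x_i,x_j)$ off the diagonal and $0$ on it. By Lemma 3.1(i),
$$\alpha\le bn+\|A_2\|.$$
For a uniformly random set $S$ of indices, with coordinate projection $\Pi_S$, we have $A_2=4\,\mathbb E_S(\Pi_SA_2\Pi_{S^c})$. The points indexed by $S$ are independent of those indexed by $S^c$. Consequently
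$$\mathbb E\|A_2\|\le4\,\mathbb E\|G\|,\qquad G=\big(k_2(x_i,y_j)\big)_{i,j\le q},$$
where $(y_j)$ is an independent copy of $Z$.

Let $\Gamma$ be the Gram matrix of the functions $g_j=k_2(\cdot,y_j)$ in $L^2(\mu)$. Its norm equals that of $\sum g_j\otimes g_j$. By (1.5) and Lemma 3.1,
$$\mathbb E\|\Gamma\|\le2\,\frac{q}{\mu(B)}\Big(\frac{bp}n\Big)^2+C\ell\,b^2p .$$
For fixed $(y_j)$, the rows $Y_i$ of $G$ are independent, and
$$\sum_i\mathbb E\,Y_i\otimes Y_i\le\frac q{\mu(B)}\,\Gamma .$$
For fixed $(x_i)$, each $|Y_i|^2$ is a sum of independent terms in $[0,4b^2n^2]$ and has mean at most $b^2\lambda$. So (1.4) with $s=1$ gives
$$\mathbb E\max_i|Y_i|^2\le2b^2\lambda+4b^2n^2\ell.$$
A second application of (1.5) now yields
$$\mathbb E\|G\|^2\le Cb^2\big(\lambda^2/n^2+\lambda\ell+n^2\ell^2\big),$$
and hence
$$\mathbb E\,\alpha\le Cb\,(\lambda/n+n\ell).\tag{3.2}$$

Finally, $2b\sqrt{\beta+1}\le b(\beta+1)/n+bn$. Combining this with (3.1) and (3.2) proves the proposition. ∎

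## 4. Conclusion

We keep the notation of Sect. 3. Let $P$ be a nonzero section on $X^N$ vanishing to order at least $m$ along all diagonals. Let $\nu$ be a probability measure on $X$ that is absolutely continuous with respect to a smooth volume form. Assume that an open subset of $X$ has been identified biholomorphically with the ball $B$ of radius $R=n^2\theta$, and that for some constant $\sigma$,
$$\nu|_B=\sigma\mu,\qquad N\sigma p=n^4,\qquad N\ge n.\tag{4.1}$$

Given a point of $X^N$, treat the coordinates outside $B$ as parameters. Form the matrix $M$ of 1.3 from the divisor of $P$ in the coordinates that lie in $B$. This is possible for almost all values of the parameters.

**Proposition 4.1.** *In this situation,*
$$\frac1N\sum_{i=1}^N\int_{\{x_i\in B\}}M_{ii}\,d\nu^N\ \ge\ \frac{n\,m\,\nu(B)}{(1+Cb/n)(1-\cos\theta)}.$$

*Proof.* Let $B'$ be the concentric ball of radius $R-\theta/2$. By (1.1), $\mu(B')\ge(1-1/n)\mu(B)$. Let $T\subset B\times B$ be the set of neighbouring pairs with midpoint in $B'$.

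For $i<j$, let $Z_{ij}$ be the sequence of those $x_l$, $l\ne i,j$, that lie in $B$. Lemma 3.2 applies with $Z=Z_{ij}$ whenever $x_i,x_j\in B$. Apply it to such a pair for which $\Lambda(Z_{ij})$ is least. As every $Q_{ij}$ is nonnegative, we obtain
$$\sum_{i<j}\frac{\mathbf 1_T(x_i,x_j)}{\Lambda(Z_{ij})}\,Q_{ij}\ \le\ \sum_{x_i\in B}M_{ii}.\tag{4.2}$$

The weight $\Lambda(Z_{ij})$ does not depend on $x_i$ or $x_j$. We may therefore integrate each term first in these two variables, using Lemma 1.2. By Jensen's inequality, the integral of the left side of (4.2) is at least
$$\binom N2\,\sigma^2p\,\mu(B')\,\frac{2(n-1)m}{1-\cos\theta}\cdot\frac1{\mathbb E\,\Lambda(Z_{12})}.\tag{4.3}$$

Conditionally on its length $q$, the sequence $Z_{12}$ consists of independent uniform points of $B$. By (4.1) and (1.1),
$$\frac{p}{\mu(B)}\,\mathbb Eq\le n^4,\qquad \mathbb Eq\le n^{4+4n}.$$
In particular $\mathbb E\log(q+2)\le Cn\log n$. Proposition 3.3 gives
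$$\mathbb E\,\Lambda(Z_{12})\le(1+Cb/n)\,n^4 .$$
Substitute this in (4.3) and use $N\sigma p=n^4$. The factors $1-1/n$ and $1-1/N$ are absorbed by enlarging $C$. ∎

*Proof of Theorem 1.* Part (i) is in Proposition 2.2. For (ii), take $\nu=\mu$ and $\sigma=1$, and choose $\theta$ with $\sin^2\theta=s$. Then (4.1) holds for every ball $B$ of radius $R$.

If $P$ has degree $d$ in each variable, (1.3) gives $\int M_{ii}\,d\mu^N=nd$. Average Proposition 4.1 over the centre of $B$. The left side becomes $nd\,\mu(B)$, and therefore
$$m/d\le(1+Cb/n)(1-\cos\theta).$$
Since $b=1/\sqrt{1-s}$ and $1-\cos\theta=F(s)$, this is the assertion. ∎

*Proof of Theorem 2.* By Proposition 2.2, only the last inequality remains. We claim that for every ample $\mathbb Q$-divisor $A$ on $X$,
$$\limsup_{N\to\infty}N\,(2\tau(L,N))^n\le Cn^4\,\frac{(L\cdot A^{n-1})^n}{(A^n)^{n-1}}.\tag{4.4}$$
Applying the claim on the models (2.1) and letting $\varepsilon\to0$ proves the theorem.

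To prove (4.4), fix a Kähler form $\omega_A\in c_1(A)$ and a number $\varepsilon>0$. Choose finitely many disjoint open sets $U_a$ that cover $X$ up to a null set, together with open holomorphic embeddings $U_a\subset\mathbb P^n$ such that
$$(1+\varepsilon)^{-1}\omega_A\le\omega\le\omega_A\quad\text{on }U_a.$$
Put $V_0=\sum\mu(U_a)$, so that $(1+\varepsilon)^{-n}A^n\le V_0\le A^n$. Let $\nu=\mu/V_0$ on each $U_a$. For $P\in H^0(dL)^{\otimes N}$, formula (1.3) gives
$$\int M_{ii}\,d\nu^N\le\frac{nd\,(L\cdot A^{n-1})}{V_0}.$$

For large $N$, define $\theta$ by $\sin^{2n}\theta=n^4V_0/N$. As $N\to\infty$ we have $R\to0$, $b\to1$, and
$$1-\cos\theta\sim\tfrac12(n^4V_0/N)^{1/n}.$$
The points of the $U_a$ whose ball of radius $R$ is contained in the same $U_a$ have total $\nu$-measure $1-o(1)$. Condition (4.1) holds for each of these balls.

Integrate Proposition 4.1 over their centres with respect to $\nu$. For any given point, the centres whose ball contains it have measure at most $\nu(B)$. We get
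$$\frac md\le(1+o(1))\Big(1+\frac Cn\Big)\,\frac{L\cdot A^{n-1}}{V_0}\cdot\frac12\Big(\frac{n^4V_0}N\Big)^{1/n},$$
where the $o(1)$ is independent of $P$, $d$ and $m$. Raise this to the $n$-th power and use $(1+C/n)^n\le e^C$. Letting $N\to\infty$ and then $\varepsilon\to0$ gives (4.4). ∎

*Example 4.2.* Let $N=\binom{n+k}n$ with $k\ge2$. The sets of $N$ points of $\mathbb P^n$ lying on a hypersurface of degree $k$ form a divisor of class $k\,\mathcal O(1)^{(N)}-\delta$. By Theorem 1(i), this class lies in the interior of the effective cone of $(\mathbb P^n)^{[N]}_*$ as soon as
$$4N(2k-1)^n<k^{2n}.$$
The inequality holds for $378$ points of $\mathbb P^{26}$ with $k=2$, and for $230230$ points of $\mathbb P^6$ with $k=20$. For any fixed $k$, Corollary 3 shows that $\tau(n,N)\to1$ as $n\to\infty$, whereas the determinantal ratio stays equal to $1/k$.
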